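\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\naturals{\mathbb{N}}
\newcommand\reals{\mathbb{R}}
\newcommand\complexes{\mathbb{C}}
\newcommand\Rs{\mathfrak{R}^{\ast}}
\newcommand\Ds{\mathcal{D}^{\ast}}
\newcommand\Sd{\mathcal{S}^{\ast}_{\dagger}}
\newcommand\Sh{\mathcal{S}^{\ast}_{\sharp}}
\newcommand\dSd{\mathcal{S}^{\prime\ast}_{\dagger}}
\newcommand\dSh{\mathcal{S}^{\prime\ast}_{\sharp}}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\ev[2]{\langle #1,#2\rangle}
\newcommand\laplace[2]{\mathcal{L}\{#1;#2\}}

\numberwithin{equation}{section}

\begin{document}

\title[The Tauberian theorem for ultradistributions]{An elementary proof of the multidimensional Tauberian theorem for Laplace transforms of ultradistributions}
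\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Neyt--Vindas Tauberian theorem for Gelfand--Shilov ultradistributions supported in a cone. Its main step, which bounds an ultradistribution in terms of its Laplace transform, is reduced to a telescoping form of Taylor's formula in one variable. The argument also allows the condition $(M.2)$ to be weakened to $(M.2)'$ for both weight sequences.
\end{abstract}

\maketitle

\section{Introduction}

Tauberian theory for distributions supported in a cone goes back to Vladimirov \cite{V} and to Drozhzhinov and Zav'yalov \cite{DZ}. Its central result \cite[Chapter~2]{VDZ} recovers the behavior of a distribution under large dilations from the behavior of its Laplace transform near the origin; see \cite[Section~7]{PiV} for another approach. Neyt and Vindas extended it to Gelfand--Shilov ultradistributions \cite[Theorem~4.1]{NV}. Their proof, the only one known to us, rests on a Laplace transform criterion for boundedness. They obtain the criterion by sharpening a convolution description of bounded sets from \cite{DPPV}. This takes the Banach--Steinhaus theorem and the mapping and inversion theory of the short-time Fourier transform of ultradistributions. They then estimate the convolutions by a variable contour shift, an inequality between associated functions from \cite{CKP}, and the condition $(M.2)$.

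The purpose of this note is to prove the theorem without those tools. To bound $\ev{f}{\varphi}$, we consider the scalar function
\[
\Phi(\sigma)=\ev{f(\xi)}{e^{-\sigma\omega\cdot\xi}\varphi(\xi)} .
\]
The Laplace transform of $f$ controls every derivative of $\Phi$ at every $\sigma>0$. We expand $\Phi(0)$ in a Taylor series whose center moves toward $0$ as the order grows, and for the right centers this series is dominated by $\sum 2^{-p}$. Section~\ref{s:prelim} fixes the notation, Section~\ref{s:bounded} carries out this argument, and Section~\ref{s:tauber} deduces the Tauberian theorem by rescaling one inequality. The Beurling and Roumieu cases are treated together, and $(M.2)'$ suffices throughout. Besides textbook analysis, we use only the existence of ultradifferentiable cut-off functions and Potter's inequality.

Taylor's formula of fixed order is a classical way to obtain distributional boundary values \cite[Theorems~3.1.11 and~3.1.15]{H}. Letting the order depend on the distance to the boundary is the idea behind Dyn'kin's almost analytic extensions \cite{D} (see also \cite{FNRS}), and extensions of this type are applied to ultradistributional boundary values in \cite{PeV,DV}. Our Lemma~\ref{l:taylor} is a scalar counterpart of that idea, in which no extension has to be constructed. From \cite{VDZ,NV} we keep the general plan of a uniform bound followed by compactness. The easy half of Theorem~\ref{t:bounded}, as well as the use of Potter's inequality and of the splitting \eqref{eq:split}, also follows \cite{NV}. All these steps are proved below.

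\section{Preliminaries}\label{s:prelim}

Our setting is that of \cite{NV}. The letter $c$ denotes positive constants that may change from line to line.

\subsection{Weight sequences}
For a positive sequence $(W_p)_{p\in\naturals}$ we consider the conditions
\begin{description}
\item[$(M.1)$] $W_p^2\le W_{p-1}W_{p+1}$ for $p\ge1$;
\item[$(M.1)^*$] $W_p/p!$ satisfies $(M.1)$;
\item[$(M.2)'$] $W_{p+1}\le cH^pW_p$ for some $c,H\ge1$;
\item[$(M.3)'$] $\sum_{p\ge1} W_{p-1}/W_p<\infty$.
\end{description}
Throughout, $M_p$ satisfies $(M.1)$, $(M.2)'$, $(M.3)'$, and $N_p$ satisfies $(M.1)^*$, $(M.2)'$. In the Beurling case we also assume, as in \cite{NV}, that $(N_p/p!)^{1/p}\to\infty$. The stronger condition $(M.2)$, namely $W_{p+q}\le cH^{p+q}W_pW_q$, is not required. We normalize $M_0=N_0=1$ and put $A_p=M_pN_p$. The letter $W$ stands for any of $M,N,A$, and $H$ is a common constant in $(M.2)'$ for the three sequences.

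Let $\Rs$ be the set of positive sequences $\ell=(\ell_p)_{p\ge1}$ that are constant (Beurling case), or that are non-decreasing and unbounded (Roumieu case). It is closed under minima, square roots and positive multiples. For $\ell\in\Rs$ and $t\ge0$, define
\[
W^\ell_p=\ell_1\cdots\ell_p\,W_p,\qquad
e^{M_\ell(t)}=\sup_{p\in\naturals}\frac{t^p}{M^\ell_p},\qquad
e^{W^*_\ell(t)}=\sup_{p\in\naturals}\frac{p!\,t^p}{W^\ell_p}\quad(W=N,A).
\]
In both cases $M^\ell_p$ and $N^\ell_p/p!$ satisfy $(M.1)$ and their $p$th roots tend to infinity. Hence these functions are finite. They are non-negative, non-decreasing and convex in $\log t$, and they increase when $\ell$ decreases. Replacing $t$ by $ht$ amounts to replacing $\ell$ by $\ell/h$. By $(M.1)$,
\begin{equation}\label{eq:super}
W^\ell_pW^\ell_q\le W^\ell_{p+q}.
\end{equation}
The condition $(M.2)'$ enters only through the next lemma.

\begin{lemma}\label{l:absorb}
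Given $\ell\in\Rs$, $k\in\naturals$ and $h\ge1$, there are $\ell'\in\Rs$ and $c$ such that
\begin{equation}\label{eq:shift}
h^pW^{\ell'}_{p+j}\le cW^\ell_p,\qquad p\in\naturals,\ 0\le j\le k,
\end{equation}
and
\begin{equation}\label{eq:absorb}
(1+t)^ke^{M_\ell(h+t)}\le ce^{M_{\ell'}(t)},\qquad
t^ke^{N^*_\ell(t)}\le ce^{N^*_{\ell'}(t)},\qquad t\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Take $\ell'_p=\ell_{\max\{1,p-k\}}/(2hH^k)$. Then $\ell'_1\cdots\ell'_{p+j}\le c(2hH^k)^{-p}\ell_1\cdots\ell_p$ and $W_{p+j}\le cH^{kp}W_p$, so \eqref{eq:shift} holds even with $2h$ in place of $h$. Its case $j=k$ gives $t^ke^{M_\ell(2ht)}\le ce^{M_{\ell'}(t)}$, and likewise for $N^*$. This proves \eqref{eq:absorb} for $t\ge1$. For $t\le1$ the left sides are bounded.
\end{proof}

\subsection{Ultradistributions}
For $\varphi\in C^\infty(\reals^n)$ put
\[
\norm{\varphi}_{\ell,W}=\sup_{\xi\in\reals^n,\ q\in\naturals,\ \beta\in\naturals^n}
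\frac{|\xi|^q|\partial^\beta\varphi(\xi)|}{W^\ell_q\,M^\ell_{|\beta|}} .
\]
The functions for which all these norms, $\ell\in\Rs$, are finite form a complete locally convex space. It is denoted by $\Sd$ if $W=N$ and by $\Sh$ if $W=A$. The inclusion $\Sd\subseteq\Sh$ is continuous, so elements of the dual $\dSh$ restrict to elements of $\dSd$.

Let $\Ds$ be the subspace of compactly supported test functions. By $(M.3)'$ it contains cut-off functions and partitions of unity \cite{K}. It is dense in both spaces. Indeed, if $\chi\in\Ds$ equals $1$ on the unit ball, then $(1-\chi(\xi/j))\varphi(\xi)$ vanishes for $|\xi|\le j$, and each of its norms is $O(1/j)$ by Leibniz' rule, \eqref{eq:super} and \eqref{eq:shift}. The same approximation shows that $\ev{f}{\varphi}=0$ whenever $\varphi$ vanishes near the support of $f$.

We work with equicontinuous sets and weak$^*$ limits in the duals. The test function spaces considered in \cite{NV} are Montel \cite[Section~2.2]{NV}, so one may read ``bounded sets'' and ``strong limits'' instead. Our proofs do not use this fact.

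\subsection{Laplace transform}
Fix a closed convex cone $\Gamma\subseteq\reals^n$ with vertex $0$. We assume that it is acute, that is, the interior $C$ of $\Gamma^*=\{y: y\cdot u\ge0\text{ for all }u\in\Gamma\}$ is non-empty. Points of $T^C=\reals^n+iC$ are written $z=x+iy$. Let $\Delta_C(y)$ be the distance from $y$ to $\partial C$; if $\Gamma=\{0\}$, set $\Delta_C=1$. For $y\in C$, $u\in\Gamma$ and $0<\sigma\le1$ we have
\begin{equation}\label{eq:cone}
y\cdot u\ge\Delta_C(y)|u|,\qquad \Delta_C(y)\le1+|y|,\qquad \Delta_C(\sigma y)\ge\sigma\Delta_C(y).
\end{equation}
The first inequality holds because $y-\Delta_C(y)u/|u|\in\Gamma^*$ when $u\ne0$.

Given $\varepsilon>0$, convolve the indicator function of $\Gamma+B(0,\varepsilon/2)$ with an element of $\Ds$ of integral $1$ supported in $B(0,\varepsilon/4)$. The result $\eta_\varepsilon$ equals $1$ near $\Gamma$, is supported in $\Gamma+B(0,\varepsilon)$, and satisfies $|\partial^\beta\eta_\varepsilon|\le c_{\ell,\varepsilon}M^\ell_{|\beta|}$ for every $\ell\in\Rs$.

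We write $\dSd[\Gamma]$ and $\dSh[\Gamma]$ for the weak$^*$ closed subspaces of ultradistributions with support in $\Gamma$. The Laplace transform of such an $f$ is
\[
\laplace{f}{z}=\ev{f(\xi)}{\eta_\varepsilon(\xi)e^{iz\cdot\xi}},\qquad z\in T^C,
\]
which is independent of $\varepsilon$. By Lemma~\ref{l:exp} below, $z\mapsto\eta_\varepsilon e^{iz\cdot\xi}$ is locally bounded in each of our norms. As these are supremum norms, Cauchy's estimates show that the map is holomorphic. Thus $\laplace{f}{\cdot}$ is well defined and holomorphic on $T^C$.

\section{Laplace transforms of equicontinuous subsets of $\dSd[\Gamma]$}\label{s:bounded}

This section is devoted to the following criterion, which is \cite[Theorem~3.1]{NV} when $N_p$ satisfies $(M.2)$.

\begin{theorem}\label{t:bounded}
Let $B\subseteq\dSd[\Gamma]$.
\begin{enumerate}
\item[(i)] If $B$ is equicontinuous, one can find $\ell\in\Rs$ such that, for every $\varepsilon>0$,
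\[
\sup_{f\in B}|\laplace{f}{z}|\le c_\varepsilon\exp\Big(\varepsilon|y|+M_\ell(|z|)+N^*_\ell\Big(\frac1{\Delta_C(y)}\Big)\Big),\qquad z\in T^C .
\]
The same holds with $\sharp$ and $A$ in place of $\dagger$ and $N$.
\item[(ii)] The set $B$ is equicontinuous if, for some $\omega\in C$, $\sigma_0>0$ and $\ell\in\Rs$,
\begin{equation}\label{eq:strip}
\sup_{f\in B}|\laplace{f}{x+i\sigma\omega}|\le c\,e^{M_\ell(|x|)+N^*_\ell(1/\sigma)},\qquad x\in\reals^n,\ 0<\sigma\le\sigma_0 .
\end{equation}
\end{enumerate}
\end{theorem}

We first record the consequence that will be needed in Section~\ref{s:tauber}.

\begin{corollary}\label{c:conv}
Let $B=\{f_\lambda:\lambda\ge\lambda_0\}\subseteq\dSd[\Gamma]$ satisfy \eqref{eq:strip}. If $\lim_{\lambda\to\infty}\laplace{f_\lambda}{iy}$ exists for all $y$ in a non-empty open set $\Omega\subseteq C$, then $f_\lambda$ converges in $\dSd[\Gamma]$ as $\lambda\to\infty$.
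\end{corollary}

\begin{proof}
By (ii) and Alaoglu's theorem, $B$ lies in a weak$^*$ compact subset of $\dSd[\Gamma]$. So it is enough to show that the difference $g$ of any two cluster points at infinity is zero. Its Laplace transform vanishes on $i\Omega$, hence on $T^C$. By (ii) again, the whole line $\complexes g$ is equicontinuous, which forces $g=0$.
\end{proof}

The proof of Theorem~\ref{t:bounded} uses three lemmas. The first two are standard applications of Leibniz' rule; compare \cite[Lemma~3.4]{NV} and \cite[Chapter~IV]{GS}, respectively.

\begin{lemma}\label{l:exp}
For $W=N,A$, $\ell\in\Rs$ and $\varepsilon>0$,
\[
\norm{\eta_\varepsilon e^{iz\cdot\xi}}_{\ell,W}\le c_{\ell,\varepsilon}\exp\Big(2\varepsilon|y|+M_\ell(2|z|)+W^*_\ell\Big(\frac1{\Delta_C(y)}\Big)\Big),\qquad z\in T^C .
\]
\end{lemma}

\begin{proof}
We have $|\partial^\beta\eta_\varepsilon|\le c\,2^{-|\beta|}M^\ell_{|\beta|}$ and $|z|^j\le2^{-j}M^\ell_je^{M_\ell(2|z|)}$. Leibniz' rule and \eqref{eq:super} give
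\begin{equation}\label{eq:leibniz}
|\partial^\beta(\eta_\varepsilon e^{iz\cdot\xi})|\le cM^\ell_{|\beta|}e^{M_\ell(2|z|)}e^{-y\cdot\xi}.
\end{equation}
Let $\delta=\Delta_C(y)$. On the support of $\eta_\varepsilon$, \eqref{eq:cone} yields $y\cdot\xi\ge\delta|\xi|-\varepsilon(1+2|y|)$. Finally, $|\xi|^qe^{-\delta|\xi|}\le q!\,\delta^{-q}\le W^\ell_qe^{W^*_\ell(1/\delta)}$.
\end{proof}

From now on $\omega\in C$ is fixed, $s(\xi)=\omega\cdot\xi$, and $\widehat\varphi(x)=(2\pi)^{-n}\int\varphi(\xi)e^{-ix\cdot\xi}d\xi$.

\begin{lemma}\label{l:fourier}
For each $\ell\in\Rs$ there is a continuous norm $\norm{\cdot}$ on $\Sd$ such that
\[
|\widehat{s^p\varphi}(x)|\le N^\ell_p\,e^{-M_\ell(|x|)}\norm{\varphi},\qquad \varphi\in\Sd,\ p\in\naturals,\ x\in\reals^n .
\]
\end{lemma}

\begin{proof}
Let $D$ be the derivative along a unit vector parallel to $x$. By \eqref{eq:shift} with $k=n+1$ and $h=2(n+|\omega|)$,
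\[
(1+|\xi|^{n+1})|s^pD^q\varphi|\le c\,2^{-p-q}N^\ell_pM^\ell_q\norm{\varphi}_{\ell',N},\qquad p,q\in\naturals .
\]
Also $j!\,|\omega|^j\le c\,4^{-j}N^\ell_jM^\ell_j$, since $N^*_\ell(1)$ and $M_\ell(4|\omega|)$ are finite. Using \eqref{eq:super} and $\sum_j\binom pj\binom qj\le2^{p+q}$, we get
\[
|D^q(s^p\varphi)|\le\sum_{j\le\min\{p,q\}}\binom pj\binom qj j!\,|\omega|^j|s^{p-j}D^{q-j}\varphi|
\le\frac{cN^\ell_pM^\ell_q\norm{\varphi}_{\ell',N}}{1+|\xi|^{n+1}} .
\]
Hence $|x|^q|\widehat{s^p\varphi}(x)|\le cN^\ell_pM^\ell_q\norm{\varphi}_{\ell',N}$. Divide by $M^\ell_q$ and take the supremum over $q$.
\end{proof}

The third lemma is Taylor's series with a moving center. For constant $t_p$ it is the usual one.

\begin{lemma}\label{l:taylor}
If $\Phi$ is an entire function and $(t_p)_{p\in\naturals}$ is a bounded real sequence, then
\[
\Phi(0)=\sum_{p=0}^\infty\frac{(-1)^p}{p!}\Big(t_p^{\,p}\,\Phi^{(p)}(t_p)-\int_{t_{p+1}}^{t_p}\sigma^p\,\Phi^{(p+1)}(\sigma)\,d\sigma\Big).
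\]
\end{lemma}

\begin{proof}
Let $T_p(\sigma)=\sum_{j=0}^p(-\sigma)^j\Phi^{(j)}(\sigma)/j!$ and $T_{-1}=0$. Since $T_p'(\sigma)=(-\sigma)^p\Phi^{(p+1)}(\sigma)/p!$, the $p$th term of the series is $T_p(t_{p+1})-T_{p-1}(t_p)$. The partial sums are thus $T_p(t_{p+1})$. As $\Phi$ is entire, $T_p\to\Phi(0)$ uniformly on bounded sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bounded}]
(i) Equicontinuity means that $\sup_{f\in B}|\ev{f}{\varphi}|\le c\norm{\varphi}_{2\ell,W}$ for some $\ell\in\Rs$. Apply Lemma~\ref{l:exp} with $2\ell$ and $\varepsilon/2$.

(ii) Let $f\in B$ and $\varphi\in\Ds$. No constant below depends on $f$, $\varphi$, $p$ or $\sigma$. The function
\[
\Phi(\sigma)=\ev{f}{e^{-\sigma s}\varphi}
\]
is entire, because $\varphi$ has compact support and \eqref{eq:leibniz} holds for all $z\in\complexes^n$ with $\varphi$ in place of $\eta_\varepsilon$. For $\sigma>0$, Fourier inversion gives
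\[
\eta_1e^{-\sigma s}s^p\varphi=\int_{\reals^n}\widehat{s^p\varphi}(x)\,\eta_1e^{i(x+i\sigma\omega)\cdot\xi}\,dx .
\]
By Lemmas~\ref{l:exp} and~\ref{l:fourier} and \eqref{eq:absorb}, this integral converges absolutely in every norm of $\Sd$. Applying $f$, we find
\[
\Phi^{(p)}(\sigma)=(-1)^p\int_{\reals^n}\laplace{f}{x+i\sigma\omega}\,\widehat{s^p\varphi}(x)\,dx .
\]
Take $\ell'$ from Lemma~\ref{l:absorb} with $k=n+1$ and $h=2$, and let $\norm{\cdot}$ be the norm that Lemma~\ref{l:fourier} provides for $\ell'$. Since $e^{M_\ell(|x|)-M_{\ell'}(|x|)}$ is integrable, \eqref{eq:strip} implies $|\Phi^{(p)}(\sigma)|\le c\norm{\varphi}N^{\ell'}_pe^{N^*_\ell(1/\sigma)}$ for $0<\sigma\le\sigma_0$. By \eqref{eq:shift},
\begin{equation}\label{eq:derivatives}
|\Phi^{(p)}(\sigma)|+|\Phi^{(p+1)}(\sigma)|\le c\norm{\varphi}\,2^{-p}N^\ell_p\,e^{N^*_\ell(1/\sigma)},\qquad0<\sigma\le\sigma_0 .
\end{equation}

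We now choose the centers. The numbers $\nu_p=pN^\ell_{p-1}/N^\ell_p$ are non-increasing by $(M.1)^*$, and they tend to $0$ because $(N^\ell_p/p!)^{1/p}\to\infty$. In
\[
e^{N^*_\ell(1/\sigma)}=\sup_{q\in\naturals}\ \frac{\nu_1}{\sigma}\cdots\frac{\nu_q}{\sigma},
\]
the supremum is therefore attained at $q=p$ whenever $\nu_{p+1}\le\sigma\le\nu_p$. Put $t_0=\sigma_0$ and $t_p=\min\{\sigma_0,\nu_p\}$ for $p\ge1$. Then
\begin{equation}\label{eq:centers}
\frac{\sigma^p}{p!}N^\ell_p\,e^{N^*_\ell(1/\sigma)}\le c,\qquad p\in\naturals,\ t_{p+1}\le\sigma\le t_p .
\end{equation}
Indeed, the left side equals $1$ once $\nu_p\le\sigma_0$, and it is bounded for each of the finitely many other $p$. Inserting \eqref{eq:derivatives} and \eqref{eq:centers} in Lemma~\ref{l:taylor}, we obtain
\[
|\ev{f}{\varphi}|=|\Phi(0)|\le c\,(1+\sigma_0)\norm{\varphi}\sum_{p=0}^\infty2^{-p}.
\]
By density this holds for all $\varphi\in\Sd$, so $B$ is equicontinuous.
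\end{proof}

\section{The Tauberian theorem}\label{s:tauber}

A positive measurable function $\rho$ on $(0,\infty)$ is \emph{regularly varying of index} $\alpha\in\reals$ if $\rho(a\lambda)/\rho(\lambda)\to a^\alpha$ as $\lambda\to\infty$, for every $a>0$. Potter's inequality \cite[Theorem~1.5.6]{BGT} then gives, for any $k>|\alpha|$,
\[
\rho(u)/\rho(v)\le2\max\{u/v,v/u\}^k\qquad\text{for all sufficiently large }u,v .
\]
An ultradistribution $f$ has \emph{quasiasymptotic behavior} with respect to $\rho$ in $\dSd$ if
\[
f_\lambda(\xi)=\frac{f(\lambda\xi)}{\rho(\lambda)}
\]
converges in $\dSd$ as $\lambda\to\infty$. Here $\ev{f(\lambda\xi)}{\varphi(\xi)}=\lambda^{-n}\ev{f(\xi)}{\varphi(\xi/\lambda)}$.

The next result holds under the standing assumptions of Section~\ref{s:prelim}. It contains \cite[Theorem~4.1]{NV}, where $M_p$ and $N_p$ are also required to satisfy $(M.2)$.

\begin{theorem}\label{t:tauber}
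Let $f\in\dSh[\Gamma]$ and let $\rho$ be regularly varying of index $\alpha$. Assume that
\begin{equation}\label{eq:limit}
\lim_{r\to0^+}\frac{r^n}{\rho(1/r)}\laplace{f}{riy}
\end{equation}
exists for all $y$ in a subcone $C'\subseteq C$ with non-empty interior. Assume also that, for some $\omega\in C$ and $\ell\in\Rs$,
\begin{equation}\label{eq:tauberian}
\limsup_{r\to0^+}\ \sup_{\substack{|x|^2+\sin^2\theta=1\\ \theta\in(0,\pi/2]}}
\frac{r^ne^{-A^*_\ell(1/\sin\theta)}}{\rho(1/r)}\,\big|\laplace{f}{r(x+i\omega\sin\theta)}\big|<\infty .
\end{equation}
Then $f$ has quasiasymptotic behavior with respect to $\rho$ in $\dSd$.
\end{theorem}

\begin{proof}
Fix an integer $k>|\alpha+n|$ and a large $\lambda_0\ge1$. Put $R(u)=u^n\rho(u)$ for $u\ge\lambda_0$, and $R(u)=R(\lambda_0)$ for $0<u<\lambda_0$. If $\lambda_0$ is large enough, the supremum in \eqref{eq:tauberian} is bounded for $r\le1/\lambda_0$, and Potter's inequality gives
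\begin{equation}\label{eq:potter}
R(u)/R(v)\le2\max\{u/v,v/u\}^k,\qquad u,v>0 .
\end{equation}
For $\lambda\ge\lambda_0$ we have $\laplace{f_\lambda}{z}=\laplace{f}{z/\lambda}/R(\lambda)$. By \eqref{eq:limit} and Corollary~\ref{c:conv}, we only have to verify \eqref{eq:strip} for $\{f_\lambda:\lambda\ge\lambda_0\}$.

Let $x\in\reals^n$, $0<\sigma\le1$ and $\tau=(|x|^2+\sigma^2)^{1/2}$. After decreasing $\ell$, we have
\begin{equation}\label{eq:global}
|\laplace{f}{x+i\sigma\omega}|\le c\,R(1/\tau)\exp\Big(M_\ell(\tau)+A^*_\ell\Big(\frac{\min\{1,\tau\}}{\sigma}\Big)\Big).
\end{equation}
For $\tau\le1/\lambda_0$ this follows from \eqref{eq:tauberian} with $r=\tau$ and $\sin\theta=\sigma/\tau$. For $\tau>1/\lambda_0$ it follows from Theorem~\ref{t:bounded}(i) applied to $\{f\}\subseteq\dSh[\Gamma]$, since then $R(1/\tau)$ is constant, $|x+i\sigma\omega|\le c\tau$, and $1/\Delta_C(\sigma\omega)\le c\min\{1,\tau\}/\sigma$ by \eqref{eq:cone}.

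Set $\kappa=\min\{\ell,\sqrt\ell\}\in\Rs$. Then $M_\ell\le M_\kappa$, and $M^\kappa_pN^\kappa_p\le A^\ell_p$ shows that
\begin{equation}\label{eq:split}
A^*_\ell(ab)\le M_\kappa(a)+N^*_\kappa(b),\qquad a,b\ge0 .
\end{equation}
Evaluating \eqref{eq:global} at $(x/\lambda,\sigma/\lambda)$, we thus get
\[
|\laplace{f_\lambda}{x+i\sigma\omega}|\le c\,\frac{R(\lambda/\tau)}{R(\lambda)}
\exp\big(M_\kappa(\tau/\lambda)+M_\kappa(\min\{\lambda,\tau\})+N^*_\kappa(1/\sigma)\big).
\]
The first two terms in the exponent add up to at most $M_\kappa(1)+M_\kappa(\tau)$. This is clear if $\tau\le\lambda$, and it follows from the convexity of $u\mapsto M_\kappa(e^u)$ if $1\le\lambda\le\tau$. Since $\sigma\le\tau\le1+|x|$, \eqref{eq:potter} now yields
\[
|\laplace{f_\lambda}{x+i\sigma\omega}|\le c\,(1+|x|)^ke^{M_\kappa(1+|x|)}\,\sigma^{-k}e^{N^*_\kappa(1/\sigma)},\qquad\lambda\ge\lambda_0 .
\]
By \eqref{eq:absorb}, this is a bound of the form \eqref{eq:strip} with $\sigma_0=1$.
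\end{proof}

\end{document}
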